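\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{slashed}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\db}{\bar\partial}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cJ}{\mathcal J}
\newcommand{\dimH}{\dim_{\mathbb H}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\gon}{\operatorname{gon}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title[Dirac-harmonic maps from closed surfaces]{Dirac-harmonic maps from closed surfaces: the energy bound and existence without an index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
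A theorem of Jost and Zhu produces a nontrivial Dirac-harmonic map from a closed spin surface $M$ to a closed real analytic manifold, given a map $u_0$ whose Dirac operator has one-dimensional quaternionic kernel. It also asserts that the energy is at most $E(u_0)$. We obtain existence for all smooth targets and all kernels of odd dimension, with energy at most the gonality of $M$ times $E(u_0)$. We show that the bound $E(u_0)$ is false for the target $SU(3)/SO(3)$, and that our factor is optimal in genus one. We then remove the hypothesis on the kernel for all surfaces of positive genus and two classes of targets: negatively curved manifolds with ergodic frame flow, which include all those of odd dimension other than seven, and K\"ahler manifolds of negative bisectional curvature. For the first class we find coupled solutions in infinitely many homotopy classes whenever $M$ has no harmonic spinors.
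\end{abstract}
\maketitle

\section{Introduction}

Dirac-harmonic maps, introduced by Chen, Jost, Li and Wang \cite{CJLW}, are the critical points of
\[
\mathcal L(u,\psi)=E(u)+\frac12\int_M\langle\psi,\slashed D^u\psi\rangle,\qquad E(u)=\frac12\int_M|du|^2 .
\]
Here $u$ maps a closed spin surface $M$ to a closed Riemannian manifold $N$, and $\psi$ is a spinor with values in $u^*TN$. All manifolds are connected. A solution is \emph{nontrivial} if $\psi\not\equiv0$, and \emph{coupled} if $u$ is not harmonic.

The general existence results rest on an index. Ammann and Ginoux \cite{AG} used it to find harmonic spinors along harmonic maps. Jost and Zhu \cite{JZ} combined it with a heat flow, and Jost, Sun and Zhu \cite{JSZ} extended that approach to certain K\"ahler targets by means of a refined invariant. Ammann \cite{Am} observed that solutions with minimal kernel are uncoupled. Coupled solutions on closed domains were found recently by B\'ek\'esi \cite{Be}, on products with a circle, and by Jost and Zhu \cite{JZ2,JZ3}, on tori and mainly with surfaces as targets.

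Our starting point is \cite[Theorem 1.2]{JZ}. It states that if $N$ is real analytic and $\dimH\ker\slashed D^{u_0}=1$, then there is a nontrivial Dirac-harmonic map $(\Phi,\Psi)$ with $E(\Phi)\le E(u_0)$, and that $\Phi$ is homotopic to $u_0$ if $N$ contains no nonconstant harmonic sphere. We first give a version with weaker hypotheses and a corrected bound. The gonality $\gon(M)$ is the least degree of a nonconstant holomorphic map $M\to S^2$. It is $2$ for tori and at most $(g+3)/2$ in genus $g$.

\begin{thm}\label{A}
Let $M$ be a closed spin surface, $N$ a closed Riemannian manifold, and $u_0:M\to N$ a smooth map for which $\dimH\ker\slashed D^{u_0}$ is odd. Then there is a nontrivial smooth Dirac-harmonic map $(\Phi,\Psi)$ with
\begin{equation}\label{bound}
E(\Phi)\le\gon(M)\,E(u_0).
\end{equation}
If $w_2(N)$ vanishes on $\pi_2(N)$, one can achieve $E(\Phi)\le E(u_0)$. If $\pi_2(N)=0$, one can in addition take $\Phi$ homotopic to $u_0$.
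\end{thm}

This follows quickly from \cite{AG} and the work of Sacks and Uhlenbeck \cite{SU}. The real question is whether the factor in \eqref{bound} is needed. To answer it one has to rule out all solutions of low energy, coupled or not, in all homotopy classes. Let $T_L=\C/(L\Z+2\pi i\Z)$ carry a spin structure which is antiperiodic along the circles of length $2\pi$.

\begin{thm}\label{B}
{\rm(a)} For every $C<2$ and all large $L$ there is a smooth map $u_0:T_L\to\C P^2$ with $\dimH\ker\slashed D^{u_0}$ odd such that every nontrivial Dirac-harmonic map from $T_L$ to $\C P^2$ has $E(\Phi)>C\,E(u_0)$.

{\rm(b)} For all large $L$ there is a smooth map $u_0:T_L\to SU(3)/SO(3)$ with $\dimH\ker\slashed D^{u_0}=1$ such that every nontrivial Dirac-harmonic map from $T_L$ to $SU(3)/SO(3)$ has $E(\Phi)>E(u_0)$.
\end{thm}

\begin{rmk}
Both targets carry their symmetric metrics, which are real analytic. By {\rm(a)}, the factor in \eqref{bound} is optimal in genus one. By {\rm(b)}, the energy bound of \cite[Theorem 1.2]{JZ} does not hold as stated. Its proof lets $\alpha\searrow1$ in a $W^{1,p}$ estimate for the spinors whose constant depends on $\alpha$.
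\end{rmk}

We next drop the hypothesis on $u_0$. Put $\nu=\dimH\ker\slashed\partial$, where $\slashed\partial$ is the Dirac operator of $M$. If $\nu>0$, constant maps already give nontrivial solutions. If $\nu=0$ and $N$ is spin, for example an oriented three-manifold, then no map has a kernel of odd dimension, and Theorem \ref{A} says nothing.

\begin{thm}\label{C}
Let $M$ be a closed spin surface of positive genus. Let $N$ be a closed oriented manifold of dimension $n\ge3$ with negative sectional curvature and ergodic frame flow. Suppose that $\nu=0$, or that $\nu=1$ and $n$ is odd. Then infinitely many homotopy classes of maps $M\to N$ contain a smooth coupled Dirac-harmonic map.
\end{thm}

The frame flow moves an oriented orthonormal frame by parallel transport along the geodesic tangent to its first vector. In negative curvature it is ergodic whenever $n$ is odd and $n\neq7$ \cite{BG}. In every dimension it is ergodic for an open dense set of negatively curved metrics \cite{Br} and for all sufficiently pinched ones \cite{CLMS}. The harmonic maps in the classes of Theorem \ref{C} have $\dimH\ker\slashed D=\nu$. So for $\nu=0$ these classes contain no nontrivial uncoupled solution. For $\nu=1$ they satisfy the kernel hypothesis of \cite{JZ}, and we obtain a second solution.

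K\"ahler manifolds of real dimension at least four never have ergodic frame flow. They are covered by a separate result.

\begin{thm}\label{D}
Every closed spin surface of positive genus admits a nontrivial smooth Dirac-harmonic map to every closed K\"ahler manifold of negative holomorphic bisectional curvature.
\end{thm}

Passing to the orientation cover if necessary, we get a statement with no condition on the conformal structure, the spin structure or any kernel.

\begin{cor}
Let $N$ be a closed negatively curved manifold which is K\"ahler or has odd dimension $n\ge3$, $n\ne7$. Then every closed spin surface of positive genus admits a nontrivial smooth Dirac-harmonic map to $N$.
\end{cor}

To prove Theorems \ref{C} and \ref{D} we minimize the energy among maps whose kernel is larger than the index requires, and we recover the spinor as a Lagrange multiplier. This idea is used in \cite{JZ2,JZ3} for maps from tori to surfaces, where the kernel is known explicitly. In our setting the constraint is not weakly closed in general, and its differential need not be surjective. We treat the second problem by a second order argument adapted from sub-Riemannian geometry \cite{AS}. We do not determine the best factor in \eqref{bound} in genus $g\ge2$, nor whether the corollary holds for every nonflat target.

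Section 2 rewrites the equations in holomorphic terms and states the multiplier rule. Theorems \ref{A} and \ref{B} are proved in Section 3, and Theorems \ref{C} and \ref{D} in Section 4. The Appendix contains the proof of the multiplier rule.

\section{Preliminaries}

We regard $M$ as a Riemann surface and its spin structure as a holomorphic line bundle $S$ with $S^2=K_M$. Then $\nu=\dim H^0(S)$. For a map $u$ let $\cT_u=u^*TN\otimes\C$. We extend the metric $(\cdot,\cdot)$ and the curvature tensor $R$ of $N$ complex multilinearly. The $(0,1)$-part $\db_u$ of the pulled back connection makes $\cT_u$ a holomorphic bundle, and we put
\[
H_u=H^0(S\otimes\cT_u).
\]
The two half-spinor components of $\psi$, one of them conjugated and multiplied by a constant, are sections $s,t$ of $S\otimes\cT_u$ with $\mathcal L=E(u)+\Rea\int_M(t,\db_us)$. Thus $\dimH\ker\slashed D^u=\dim_\C H_u$. The triple $(u,s,t)$ is Dirac-harmonic if and only if $s,t\in H_u$ and
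\begin{equation}\label{EL}
dE_u(X)+\Rea\int_M\big(t,R(X,\db u)s\big)=0\quad\text{for all }X\in\Gamma(u^*TN).
\end{equation}
In a local coordinate, \eqref{EL} reads
\begin{equation}\label{ELloc}
\nabla_{\bar z}u_z=\Rea\big(c\,R(s,t)u_{\bar z}\big)
\end{equation}
with a universal constant $c\ne0$. In particular $(u,s,0)$ is Dirac-harmonic whenever $u$ is harmonic and $s\in H_u$, as observed in \cite{AG}. The parity of $\dim H_u$ depends only on the class of $u^*TN$ in $KO(M)$ \cite{At71}, hence only on its rank, $w_1$ and $w_2$.

We also need maps $u\in W^{1,2}(M,N)$. Embed $N$ isometrically in $\R^q$ and let $\Pi=\Pi(u)$ be the orthogonal projection onto $T_uN$. Then $H_u$ is defined as the space of $s\in W^{1,4/3}(S\otimes\C^q)\subset L^4$ with
\begin{equation}\label{weak}
\Pi s=s,\qquad\db s=(\db\Pi)s.
\end{equation}
The operator $\db_u=\Pi\db:W^{1,4/3}\to L^{4/3}$ on $S\otimes\cT_u$ is Fredholm, because it is a direct summand of $\db+[\Pi,\db\Pi]$, a compact perturbation of $\db$. Its range is the annihilator of $H_u$ under $\int(\cdot,\cdot)$.

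Suppose that $E(u_k)$ is bounded and that $s_k\in H_{u_k}$ is bounded in $L^4$. By \eqref{weak}, $s_k$ is bounded in $W^{1,4/3}$. Along a subsequence we therefore have
\begin{equation}\label{closed}
u_k\rightharpoonup u\ \text{ in }W^{1,2},\qquad s_k\to s\ \text{ in }L^2,\qquad s\in H_u.
\end{equation}

Let $\cX$ be the space of sections of $u^*TN$ of class $W^{1,2}\cap L^\infty$, and put $u_X=\exp_uX$. Parallel transport along $r\mapsto u_{rX}$ identifies $u_X^*TN$ with $u^*TN$. The two connections then differ by
\begin{equation}\label{AX}
\begin{split}
A(X)&=\int_0^1R(\partial_ru_{rX},du_{rX})\,dr\\
&=R(X,du)+\tfrac12R(X,\nabla X)+\tfrac12(\nabla_XR)(X,du)+\dots,
\end{split}
\end{equation}
where the dots are of third order in $X$. Both $du_X$ and $A(X)$ are linear in $(du,\nabla X)$, with coefficients that are smooth in $X$. So $E(u_X)$ and $A(X)\in L^2$ are smooth on finite dimensional subspaces of $\cX$.

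The following multiplier rule is proved in the Appendix.

\begin{lem}\label{mult}
Let $M$ be a closed spin surface and $u\in W^{1,2}(M,N)$, with $d=\dim H_u\ge1$. Assume one of the following.
\begin{enumerate}
\item[(a)] We have $d\in\{2,3\}$, and there is a coordinate disc on which $R(s,t)\not\equiv0$ for all linearly independent $s,t\in H_u$. Moreover $E(u)\le E(u_X)$ for all $X\in\cX$ with $\dim H_{u_X}\ge d$.
\item[(b)] $N$ is K\"ahler with negative bisectional curvature, and $E(u)\le E(u_X)$ for all $X\in\cX$ with $H_{u_X}\ne0$.
\end{enumerate}
Then $u$ is the map part of a nontrivial smooth Dirac-harmonic map.
\end{lem}

\section{The energy bound}

\subsection{The upper bound}

\begin{proof}[Proof of Theorem \ref{A}]
Minimize the $\alpha$-energy in the class of $u_0$ and let $\alpha\searrow1$. By \cite[Section 4]{SU} one obtains either a harmonic map homotopic to $u_0$ or a nonconstant harmonic sphere $\omega$, in both cases of energy at most $E(u_0)$. In the first case the kernel has odd dimension and we are done.

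In the second case let $f:M\to S^2$ be holomorphic of degree $\gon(M)$. Then $\Phi=\omega\circ f$ is harmonic and satisfies \eqref{bound}. Since $\omega$ is harmonic, $\partial\omega:TS^2\to\cT_\omega$ is a nonzero holomorphic bundle map. So $H^0(S\otimes f^*TS^2)$ injects into $H_\Phi$. This space has dimension at least $2\deg f$ by Riemann--Roch.

For the remaining claims let $\Phi$ be a harmonic map which minimizes the energy among the maps inducing the same conjugacy class of homomorphisms on $\pi_1$ as $u_0$ \cite{SU,SY}. Up to homotopy, $u_0$ is obtained from $\Phi$ by attaching a sphere. If $w_2(N)$ vanishes on $\pi_2(N)$, then $\Phi^*TN$ and $u_0^*TN$ have the same $w_1$ and $w_2$, so $\dim H_\Phi$ is odd. If $\pi_2(N)=0$, the two maps are homotopic.
\end{proof}

\subsection{Maps from long tori}

For the rest of this section $M=T_L$ with coordinate $z=x+iy$, and $e=\frac12|du|^2$. The bundle $K_M$ is trivial, and $S$ is a flat line bundle of order two with holonomy $-1$ along the circles $\{x=\mathrm{const}\}$. We write the curvature $F$ of a Hermitian bundle as $iF=\Theta\,dx\wedge dy$. Both targets are scaled to have maximal sectional curvature $1$.

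\emph{The target $\C P^2$.} Lines have area $4\pi$. Let $W=u^*T^{1,0}\C P^2$, so that $\cT_u=W\oplus W^*$ and $\deg W=3\deg u$. Let $\rho\,dx\wedge dy$ be the pullback of the K\"ahler form. Then $|\rho|\le e$ and $\int\rho=4\pi\deg u$. The curvature of $W$ satisfies
\begin{equation}\label{theta}
\big\|\Theta-\tfrac34\rho\,\mathrm{Id}\big\|\le\tfrac14e.
\end{equation}
Indeed, $\operatorname{tr}\Theta=\frac32\rho$. The trace free part of $R(X,Y)$ is a fixed multiple of the anti-self-dual part of $X\wedge Y$, whose norm is the same for all orthonormal pairs $X,Y$. On a complex line the eigenvalues are $1$ and $\frac12$, which gives the constant $\frac14$.

\emph{The target $SU(3)/SO(3)$.} This space is simply connected with $\pi_2=\Z/2$, so there are two classes of maps from $T_L$. Let $V$ be the real bundle of rank three associated with the principal bundle $SU(3)\to N$. Then $TN=\Sym^2_0V$, and the curvature of $V$ is $-[X,Y]$. Real symmetric matrices satisfy $\|[X,Y]\|^2\le2\|X\|^2\|Y\|^2$ in the Frobenius norm, as one sees by diagonalizing $X$. Equality holds for orthogonal trace free $2\times2$ matrices. So both the sectional curvature and the curvature of $V$ are maximal on the totally geodesic sphere $\Sigma=SU(2)/SO(2)$, which has area $4\pi$.

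On $\Sigma$ the bundle $V$ is the sum of the Hopf bundle and a trivial line. Hence $w_2(V)$ detects the nontrivial class, and the curvature of $u^*V$ has norm at most $\frac12e$ for every $u$. That of $\cT_u$ has norm at most $e$. If $u$ is null-homotopic, the structure group lifts to $SU(2)$. We then get a rank two bundle $W$ with $\cT_u=\Sym^4W$, and \eqref{theta} holds with $\rho=0$.

In both cases, the induced connection on a holomorphic line subbundle $\xi\subset W$ has a curvature density $\kappa$ with
\begin{equation}\label{kappa}
\kappa\le\tfrac34\rho+\tfrac14e-b^2,\qquad|\kappa|\le e+b^2,\qquad\int\kappa=2\pi\deg\xi,
\end{equation}
where $b$ is a fixed multiple of the norm of the second fundamental form of $\xi$.

\begin{lem}\label{long}
Let $N$ be one of these two targets and let $\epsilon>0$. If $L$ is large, every smooth null-homotopic map $u:T_L\to N$ with $H_u\ne0$ has $E(u)>8\pi-\epsilon$.
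\end{lem}

\begin{proof}
Suppose that $E(u)\le8\pi-\epsilon$. Constants $C$ do not depend on $u$ or $L$. Put $\Gamma=2\pi\Z$ for $\C P^2$ and $\Gamma=\pi\Z$ for $SU(3)/SO(3)$.

{\bf Step 1:} A line subbundle with prescribed holonomy.

By \eqref{kappa}, all line subbundles of $W$ have degree at most $0$. For $\C P^2$, the spaces $H^0(S\otimes W)$ and $H^0(S\otimes W^*)$ have the same dimension, because $\deg W=0$. So $S\otimes W$ has a nonzero section, which spans a subbundle $S\otimes\xi$ with $\xi\cong S^{-1}$. For $SU(3)/SO(3)$ we use that an elliptic curve carries no stable bundle of rank two and degree zero \cite{At57}. So $W$ has a line subbundle $\xi$ of degree $0$. Then $\Sym^4W$ has a filtration with quotients $\xi^j$, $j=0,\pm2,\pm4$, and $H_u\ne0$ forces $\xi^2\cong S$ or $\xi^4\cong S$.

Let $e^{i\eta(x)}$ be the holonomy of $\xi$ along the circle at $x$, with $\eta$ continuous. With a suitable orientation, $\eta'=\oint\kappa\,dy$, so $\eta$ is periodic. Up to gauge, the connection of $\xi$ differs from its flat unitary connection by $i*d\varphi$ for a function $\varphi$. Hence the mean value $\bar\eta$ is the holonomy angle of the flat connection. In both cases this gives
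\begin{equation}\label{mean}
\dist(\bar\eta,\Gamma)\ge\pi/4.
\end{equation}

{\bf Step 2:} Cutting the torus.

By \eqref{kappa}, $\int b^2\le C$ and $\int|\kappa|\le C$, so the oscillation of $\eta$ is at most $C$. Fix a small $\delta>0$ and call $x$ good if $\oint(e+b^2)\,dy\le\delta^2$. The other $x$ form a set of measure at most $C\delta^{-2}$.

At a good $x$ the loop $u(x,\cdot)$ bounds a disc of area $O(\delta^2)$. The holonomy of $W$ is therefore within $O(\delta^2)$ of $\mathrm{Id}$ for the first target, and of $\pm\mathrm{Id}$ for the second. Since $\xi$ is parallel along the circle up to an error $O(\delta)$, we get $\dist(\eta(x),\Gamma)\le C\delta$.

If the element of $\Gamma$ nearest to $\eta(x)$ were the same for all good $x$, then $\dist(\bar\eta,\Gamma)\le C\delta+C\delta^{-2}L^{-1}$. For large $L$ this contradicts \eqref{mean}. So two good circles cut $T_L$ into cylinders $Z,Z'$ with
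\[
\int_Z\kappa=k+O(\delta),\qquad0<k\in\Gamma.
\]

{\bf Step 3:} The energy of the cylinders.

For $\C P^2$, closing $u|_Z$ by the two small discs shows that $\int_Z\rho=-\int_{Z'}\rho=4\pi j+O(\delta)$ with $j\in\Z$. If $j\ne0$, each cylinder has energy at least $4\pi-C\delta$. If $j=0$, then \eqref{kappa} gives $2\pi\le\frac14E(u)+C\delta$.

For $SU(3)/SO(3)$ the last inequality also holds if $k\ge2\pi$. If $k=\pi$, the holonomy of $W$ is near $\mathrm{Id}$ on one of the two circles and near $-\mathrm{Id}$ on the other. As $x$ varies, the holonomy moves with speed at most $\oint\|\Theta\|\,dy\le\frac14\oint e\,dy$. So each cylinder again has energy at least $4\pi-C\delta$.

In all cases $E(u)\ge8\pi-C\delta$, a contradiction for small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(a)]
We claim that no Dirac-harmonic map $(u,s,t)$ of degree $\pm1$ has energy below $12\pi$. The argument is a variant of that of Eells and Wood \cite{EW}. After complex conjugation in the target we may assume that $\deg u=1$.

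If $E(u)<12\pi$, then \eqref{kappa} shows that line subbundles of $W$ have degree at most $2$. Since $\deg W=3$, line subbundles of $W^*$ have negative degree. Therefore
\[
H^0(S\otimes W^*)=H^0(W^*)=0.
\]
So $s$ and $t$ are both of type $(1,0)$, which gives $R(s,t)=0$, and $u$ is harmonic by \eqref{ELloc}. Then $u_z$ is a holomorphic section of $W\oplus W^*$, and its second component vanishes. So $u$ is holomorphic of degree one, which is impossible on a torus.

Maps with $|\deg u|\ge2$ have energy at least $8\pi$. By Lemma \ref{long}, all nontrivial Dirac-harmonic maps thus have energy above $8\pi-\epsilon$ when $L$ is large. On the other hand, there are degree one maps $u_0$ onto a line with $E(u_0)<4\pi+\epsilon$. For them $\dim H_{u_0}\equiv\deg W=3\pmod 2$ by Riemann--Roch.
\end{proof}

\subsection{The nontrivial class of maps to $SU(3)/SO(3)$}

Let $N=SU(3)/SO(3)$, and let $\mathfrak a$ be the nontrivial class of maps $T_L\to N$. In the next three lemmas $L$ is arbitrary.

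\begin{lem}\label{uncoupled}
Every Dirac-harmonic map with $u\in\mathfrak a$ is uncoupled. Moreover, $\mathfrak a$ contains a map with $\dim H_u=1$.
\end{lem}

\begin{proof}
Since $w_2(u^*V)\ne0$, the bundle $V_u=u^*V\otimes\C$ is the bundle of trace free endomorphisms of a holomorphic rank two bundle of odd degree. By \cite{At57} there are two cases.

If that bundle is indecomposable, then $V_u=\Lambda_1\oplus\Lambda_2\oplus\Lambda_3$, the sum of the three line bundles of order two. Then $\cT_u\oplus\mathcal O=\Sym^2V_u=\mathcal O^3\oplus\Lambda_1\oplus\Lambda_2\oplus\Lambda_3$, so $\dim H_u=1$ and $R(s,t)=0$.

Otherwise the structure group reduces holomorphically to a maximal torus. Then $V_u=\ell\oplus\mathcal O\oplus\ell^{-1}$ with $\deg\ell>0$, and $\cT_u=\bigoplus_{|j|\le2}\ell^j$. Sections $s,t\in H_u$ have components only in the weights $j=1,2$. An element of $\mathfrak{so}(3,\C)$ changes weights by at most one, and the metric pairs weight $j$ with weight $-j$. So $(t,R(X,\db u)s)=0$.

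In both cases $u$ is harmonic. Finally, the orbit of the diagonal subgroup of $SU(3)$ is a torus in $N$ on which $V$ is flat, with the diagonal subgroup of $SO(3)$ as holonomy group. A diffeomorphism from $T_L$ onto this torus has $w_2(u^*V)\ne0$ and falls under the first case.
\end{proof}

The next lemma is a monotonicity argument of a known type, compare \cite{Le}.

\begin{lem}\label{area}
Every smooth $u\in\mathfrak a$ has $E(u)>4\pi$. Every nonconstant harmonic sphere in $N$ has energy at least $4\pi$.
\end{lem}

\begin{proof}
In a simply connected symmetric space, cut points are conjugate points \cite{Cr}. So the injectivity radius of $N$ is at least $\pi$. Let $r$ be the distance from a point $p$, and put $Y=-\cot(r/2)\nabla r$ for $0<r<\pi$. For a $2$-plane let $a\in[0,1]$ be the squared length of the projection of $\nabla r$ onto it. Hessian comparison shows that the divergence of $Y$ along the plane is at most $1-(1-a)\cot^2(r/2)$.

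Consider a stationary rectifiable $2$-varifold with density $\vartheta$ at $p$. Testing with $Y$, cut off near $r=0$ and $r=\pi$, gives
\begin{equation}\label{mono}
4\pi\vartheta=\int_{\{r<\pi\}}\operatorname{div}Y\le\int_{\{r<\pi\}}\big(1-(1-a)\cot^2(r/2)\big).
\end{equation}
Harmonic spheres are branched minimal immersions, so the second claim follows. A map $u\in\mathfrak a$ represents a nonzero class in $H_2(N;\Z/2)$. This class contains a mass minimizing rectifiable cycle modulo $2$ \cite{Fe}, which is stationary and has density at least one on its support. Hence $E(u)\ge\operatorname{Area}(u)\ge4\pi$.

If equality holds, $u$ is a branched minimal immersion, and equality holds in \eqref{mono} at every point $p$ of its image. Then $\vartheta=1$, so there are no branch points. Near $p$ we have $a=1$ and $\operatorname{div}Y=1$. Thus $r$ is the intrinsic distance on the surface and $\Delta r=\cot r$. So the induced metric has curvature $1$, which is impossible on a torus.
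\end{proof}

Obstructions to a single bubble on a surface of positive genus were studied by Rupflin \cite{Ru}. In our situation there is a short direct proof.

\begin{lem}\label{gap}
There is $\epsilon_L>0$ such that every harmonic map in $\mathfrak a$ has energy at least $4\pi+\epsilon_L$.
\end{lem}

\begin{proof}
Otherwise there are harmonic maps $u_k\in\mathfrak a$ with $E(u_k)\to4\pi$. By Lemma \ref{area} no subsequence converges smoothly. By \cite{SU} a harmonic sphere splits off, say at $z=0$, and by Lemma \ref{area} it takes all the energy. So, along a subsequence, the energy densities satisfy $e_k\rightharpoonup4\pi\delta_0$, and $du_k\to0$ locally uniformly away from $0$.

Regard $w_k=\lambda_k\partial_zu_k$ as a map to $\C^q$, where $\lambda_k>0$ is chosen so that $v_k=\log|w_k|$ has mean zero. As $w_k$ is a holomorphic section of $\cT_{u_k}$, whose curvature is at most $e_k$, we have $\Delta v_k=\mu_k-e_k$ with a measure $\mu_k\ge0$ of mass $E(u_k)$. Convolution with the Green function shows that $v_k$ is bounded in $L^1$ and that
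\[
v_k\le C-2\log\dist(z,0)+o(1)
\]
locally uniformly away from $0$. The harmonic map equation gives $|\partial_{\bar z}w_k|\le C|du_k||w_k|$. So a subsequence converges locally uniformly on $T_L\setminus\{0\}$ to a holomorphic map $w$ with a pole of order at most two. The $L^1$ bound gives $w\not\equiv0$. Thus $w=b\wp+c$ with $b,c\in\C^q$, where $\wp$ is the Weierstrass function.

The Hopf differentials $(w_k,w_k)$ are constant, hence so is $(w,w)$. This gives $(b,b)=(b,c)=0$. The form $w\,dz+\bar w\,d\bar z$ is a limit of the forms $\lambda_kdu_k$, so it is exact. Pairing it with $\bar b$ shows that $(|b|^2\wp+(\bar b,c))\,dz$ is exact. No elliptic function has a single simple pole, so $b=0$. Exactness now gives $c=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(b)]
Take $L$ so large that Lemma \ref{long} holds with $\epsilon=\pi$. We may assume that $\epsilon_L\le\pi$. By Lemmas \ref{long}, \ref{uncoupled} and \ref{gap}, every nontrivial Dirac-harmonic map has energy at least $4\pi+\epsilon_L$.

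Degree one maps onto $\Sigma$ lie in $\mathfrak a$ and have energies arbitrarily close to $4\pi$. By a theorem of Wittmann \cite{Wi}, see \cite[Lemma 2.3]{JZ}, if a class of maps to a real analytic target contains one map with $\dim H_u=1$, then such maps are $C^\infty$-dense in it. By Lemma \ref{uncoupled} there is therefore a map $u_0\in\mathfrak a$ with $\dim H_{u_0}=1$ and $E(u_0)<4\pi+\epsilon_L$.
\end{proof}

\section{Existence of Dirac-harmonic maps without an index}

In this section $M$ has positive genus. Every such Riemann surface has a spin structure with a one-dimensional space of sections \cite[Chapter IIIb, \S1]{Mu}. We write it as $S\otimes\Lambda$, where $\Lambda^2$ is trivial, and let $\sigma$ span its sections. Choose a harmonic map $\theta:M\to\R/\Z$ whose class modulo $2$ is the holonomy of $\Lambda$. Since we may change this class by any even class, we can arrange that
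\begin{equation}\label{transv}
\int_M\sigma^2\wedge d\theta\ne0.
\end{equation}

Let $\Lambda_\beta$ be the pullback under $\theta$ of the flat line bundle with holonomy $e^{i\beta}$, so that $\Lambda_\pi=\Lambda$. Put
\[
B=\{\beta\in\R:H^0(S\otimes\Lambda_\beta)\ne0\}.
\]
By Serre duality $B=-B$. By \eqref{transv} and first order perturbation theory, $\pi$ is an isolated point of $B$. So $B$ is closed and discrete by the analytic Fredholm theorem. If $c:\R/\Z\to N$ is a loop whose holonomy has the eigenvalues $e^{i\beta_j}$, then
\begin{equation}\label{split}
\cT_{c\circ\theta}=\bigoplus_j\Lambda_{\beta_j}.
\end{equation}

\subsection{Negatively curved targets}

Let $N$ be as in Theorem \ref{C}. For a smooth map $u_*$ let $\mathcal W(u_*)$ be the closure of its homotopy class in $W^{1,2}(M,N)$. Smooth maps are dense in $W^{1,2}(M,N)$ \cite{ScU}, and the induced map on $\pi_1$ is preserved under weak convergence \cite{SY}. As $N$ is aspherical, $\mathcal W(u_*)$ is therefore open and weakly sequentially closed. In particular it is preserved by $u\mapsto u_X$.

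The first lemma controls the connection by the excess of energy. Its constant is independent of the homotopy class.

\begin{lem}\label{conn}
Let $u_*$ be harmonic and $u\in\mathcal W(u_*)$. There is an isometry $u_*^*TN\to u^*TN$ of class $W^{1,2}$ under which the connections differ by a form $A$ with
\[
\|A\|_{L^2}^2\le C(N)\big(E(u)-E(u_*)\big).
\]
\end{lem}

\begin{proof}
First let $u$ be smooth. Let $u_r$, $0\le r\le1$, be a geodesic homotopy from $u_*$ to $u$, and use parallel transport along it. Fix a unit tangent vector $v$ of $M$. Let $d=|\partial_ru_r|$, and let $J$ be the part of the Jacobi field $du_r(v)$ normal to $\partial_ru_r$. Put $h=|J'|^2+d^2|J|^2$. By \eqref{AX}, $|A(v)|\le Cd\int_0^1|J|\,dr$. Since $u_*$ is harmonic and the curvature is negative, the second variation formula gives
\[
E(u)-E(u_*)\ge c\int_M\sum_v\int_0^1(1-r)h\,dr,
\]
where $v$ runs through an orthonormal basis. So it suffices to show that
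\begin{equation}\label{jac}
\Big(d\int_0^1|J|\,dr\Big)^2\le C\int_0^1(1-r)h\,dr.
\end{equation}

The Jacobi equation gives $|h'|\le Cdh$. If $d\le1$, all values of $h$ are comparable, and \eqref{jac} follows. Let $d\ge1$. Integrating over intervals of length $1/d$ at the two ends gives
\[
\int_0^1(1-r)h\,dr\ge cd^{-2}\big(h(0)+h(1)\big)\ge c\big(|J(0)|^2+|J(1)|^2\big).
\]
If the curvature is at most $-a^2$, then $|J|''\ge a^2d^2|J|$. Hence $|J(r)|\le|J(0)|e^{-adr}+|J(1)|e^{-ad(1-r)}$, which proves \eqref{jac}.

For general $u$, approximate by smooth maps. The isometries, regarded as bundle maps into $\R^q$, are bounded in $W^{1,2}\cap L^\infty$. A weak limit has the required properties.
\end{proof}

Let $e_1,\dots,e_n$ be the standard basis of $\R^n$. Let $P_\beta\in SO(n)$ fix $e_1$ and rotate the plane $\langle e_2,e_3\rangle$ by $\beta$. On the planes $\langle e_4,e_5\rangle,\dots$ let it rotate by fixed angles in $(0,\pi)\setminus B$, and let it fix $e_n$ if $n$ is even. The next lemma produces the eigenvalue $-1$ at a small cost in energy.

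\begin{lem}\label{loops}
Let $\delta>0$, and let $\beta<\pi$ be sufficiently close to $\pi$. Then there are closed geodesics $\gamma_k:\R/\Z\to N$ of lengths $l_k\to\infty$ whose holonomies, in suitable frames, converge to $P_\beta$. Moreover, for large $k$ there are smooth loops $c_k$, freely homotopic to $\gamma_k$, with $|c_k'|^2\le l_k^2+\delta$ and with $-1$ as an eigenvalue of the holonomy.
\end{lem}

\begin{proof}
{\bf Step 1:} The geodesics.

By ergodicity there is a frame $f$ whose forward orbit is equidistributed in the frame bundle. It approaches $fP_\beta$ along a sequence of times $t_k\to\infty$. Since $P_\beta$ fixes $e_1$, the underlying geodesic segments almost close up in the unit tangent bundle. By the Anosov closing lemma \cite{FH} they are shadowed by closed geodesics $\gamma_k$ of length $l_k=t_k+o(1)$, at distance $o(1)e^{-c\min(t,t_k-t)}$ at time $t$. The strips between the two curves have area $o(1)$, so their parallel transports agree up to $o(1)$.

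We obtain parallel frames $f_k(\tau)$, $0\le\tau\le1$, along $\gamma_k$ with first vector $\gamma_k'/l_k$, such that $f_k(1)=f_k(0)Q_k$ and $Q_k\to P_\beta$. By equidistribution, the components of $R$ in the frames $f_k(\tau)$ converge weakly-$*$ in $L^\infty[0,1]$ to their mean $\bar R$ over the frame bundle. This mean is an $SO(n)$-invariant curvature tensor. So it has constant curvature, and this constant is negative.

{\bf Step 2:} The loops.

For $Y\in C_c^\infty((0,1),\langle e_2,e_3\rangle)$ consider the loop $c_{k,Y}=\exp_{\gamma_k}(l_k^{-1}f_kY)$. As $Y\perp e_1$, the Jacobi equation gives
\begin{equation}\label{speed}
|c_{k,Y}'|^2\le l_k^2+C|Y|^2+Cl_k^{-2}|Y'|^2.
\end{equation}
By \eqref{AX}, its connection form in the transported frame is $R(Y,e_1)\,d\tau+O(l_k^{-1})$. Hence its holonomy converges to $P_\beta U(1)$, where
\[
U'=-\bar R(Y,e_1)U,\qquad U(0)=\mathrm{Id}.
\]
The elements $\bar R(e_2,e_1)$ and $\bar R(e_3,e_1)$ generate the Lie algebra $\mathfrak{so}(3)$. So every element of $SO(3)$ near the identity is a product of a bounded number of exponentials of small multiples of them. We can therefore choose $Y$ with $P_\beta U(1)=P_{2\pi-\beta}$, in such a way that $\sup|Y|\to0$ as $\beta\to\pi$.

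On a neighbourhood of $P_\pi$ in $SO(n)$, let $\chi(Q)$ be the trace in the spinor representation of a continuous lift of $Q$ to $Spin(n)$. Then $\chi(Q)$ is, up to sign, the product of the numbers $2\cos(\beta_j/2)$ over the rotation angles of $Q$. It vanishes exactly when $Q$ has the eigenvalue $-1$, and it has opposite signs at $P_\beta$ and $P_{2\pi-\beta}$. For $\beta$ near $\pi$ and $k$ large, the holonomies of $c_{k,rY}$, $0\le r\le1$, stay in this neighbourhood. By the intermediate value theorem one of these loops has the eigenvalue $-1$. The bound on its speed follows from \eqref{speed}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
{\bf Step 1:} The homotopy classes.

Let $F$ be the pullback under $\theta$ of the flat $\R^n$-bundle with holonomy $P_\pi$, and put $H_0=H^0(S\otimes F)$. Recall that $\nu=0$ if $n$ is even. By the choice of the angles,
\[
H_0=H^0(S)e_1\oplus\C\sigma e_2\oplus\C\sigma e_3,\qquad\dim H_0=\nu+2.
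\]

Let $\delta\in(0,1)$ be small. All constants below are independent of $\delta$, $\beta$ and $k$. Apply Lemma \ref{loops} with $\beta\notin B$ and $\pi-\beta<\delta$, and put $u_*=\gamma_k\circ\theta$ for a large $k$. This map is harmonic, and by \eqref{split} we have $\dim H_{u_*}=\nu$.

In the holonomy of $c_k$ the eigenvalue $-1$ has even multiplicity, and $1$ is an eigenvalue if $n$ is odd. So $c_k\circ\theta$ belongs to
\[
\mathcal Z=\{u\in\mathcal W(u_*):\ \dim H_u\ge\nu+2,\ \ E(u)\le E(u_*)+\delta E(\theta)\}.
\]

{\bf Step 2:} A minimizer in $\mathcal Z$.

The bundle $u_*^*TN$ is isometric to $F$, with connections differing by $O(\delta)$. By Lemma \ref{conn}, for each $u\in\mathcal Z$ we can identify $u^*TN$ with $F$ so that $\db_u=\db+a$ with $\|a\|_{L^2}\le C\sqrt\delta$. The elliptic estimate on the fixed bundle $S\otimes F$ gives
\begin{equation}\label{near}
\dist_{L^4}(s,H_0)\le C\|as\|_{L^{4/3}}\le C\sqrt\delta\,\|s\|_{L^4}\qquad\text{for }s\in H_u.
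\end{equation}
For small $\delta$ it follows that $\dim H_u=\nu+2$ and that $\|s\|_{L^4}\le C\|s\|_{L^2}$ on $H_u$.

Take an energy minimizing sequence in $\mathcal Z$ and $L^2$-orthonormal bases of the kernels. By \eqref{closed}, a subsequence of the bases converges to an orthonormal family in the kernel of the weak limit $\Phi$. So $\Phi\in\mathcal Z$, and $\Phi$ minimizes the energy among all $u\in\mathcal W(u_*)$ with $\dim H_u\ge\nu+2$.

{\bf Step 3:} The spinor.

Fix a coordinate disc $D$. The given basis of $H_0$ is pointwise independent outside a finite set. So $\Lambda^2H_0$ injects into the sections of $K_M\otimes\Lambda^2\langle e_1,e_2,e_3\rangle$ over $D$.

Every bivector in a real three-dimensional space is decomposable. Negative sectional curvature therefore gives $|R(J)|\ge c|J|$ for all real or complex bivectors $J$ of any three-dimensional subspace of a tangent space of $N$. Thus $\|R(J)\|_{L^2(D)}\ge c\|J\|$ on $\Lambda^2H_0$, with $R$ taken along $\Phi$. By \eqref{near} the same holds on $\Lambda^2H_\Phi$, with $c/2$ in place of $c$, if $\delta$ is small. Lemma \ref{mult}(a) now shows that $\Phi$ is the map part of a smooth Dirac-harmonic map.

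If $\Phi$ were harmonic, then $E(\Phi)=E(u_*)$ by convexity of the energy. Lemma \ref{conn} would give $\dim H_\Phi=\dim H_{u_*}=\nu$. So the solution is coupled. Finally, the minimal energies $E(u_*)=l_k^2E(\theta)$ tend to infinity with $k$, so we have found infinitely many classes.
\end{proof}

\subsection{K\"ahler targets}

Here we allow the spinors to concentrate, and we use the resulting sphere.

\begin{lem}\label{cc}
Let $\Sigma$ be a closed spin surface, and let $u_k\in W^{1,2}(\Sigma,N)$ have bounded energy and $H_{u_k}\ne0$. Then there is a $W^{1,2}$ map $u$ from $\Sigma$ or from $S^2$ to $N$ with $H_u\ne0$ and $E(u)\le\liminf E(u_k)$.
\end{lem}

\begin{proof}
We use Hedberg's argument \cite{He}. For a compactly supported function $f$ on $\C$ let $\mu$ be the supremum of $r^{-3/2}\int_{B_r}|f|$ over all discs $B_r$. If $\mathcal M$ is the maximal operator, then $|f|\le Cr\mathcal M(\nabla f)+Cr^{-1/2}\mu$ for all $r>0$. Optimizing in $r$ gives
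\[
\|f\|_{L^4}^4\le C\mu^{8/3}\|\nabla f\|_{L^{4/3}}^{4/3}.
\]

Take $s_k\in H_{u_k}$ with $\|s_k\|_{L^4}=1$. These sections are bounded in $W^{1,4/3}$. Using a partition of unity, we find coordinate discs $B_{r_k}(z_k)$ on which $\int|s_k|\ge cr_k^{3/2}$. If $r_k\not\to0$, the limit in \eqref{closed} is nonzero.

Otherwise we pass to the limit in $u_k(z_k+r_k\zeta)$ and $r_k^{1/2}s_k(z_k+r_k\zeta)$. We get a map $u:\C\to N$ with the stated energy bound, and a nonzero solution $s\in L^4(\C)$ of \eqref{weak}. By conformal invariance, $u\in W^{1,2}(S^2,N)$ and $s$ is an $L^4$ spinor on $S^2$. The equation holds across $\infty$, because a point has zero $W^{1,4/3}$-capacity. So $s\in H_u$.
\end{proof}

\begin{lem}\label{pull}
If there is a nontrivial smooth Dirac-harmonic map from $S^2$ to $N$, then there is one from $M$ to $N$.
\end{lem}

\begin{proof}
We may assume that $\nu=0$. Then $\dim H^0(S(jp))=j$ for $p\in M$ and $j\ge0$. Let $\sigma_1$ span $H^0(S(p))$, and let $g$ be the genus of $M$. There is a nonzero $\sigma_2\in H^0(S((2g+1)p))$ such that the $2g$ periods of $\sigma_1\sigma_2$ vanish. This form has only one pole, hence no residue, so $\sigma_1\sigma_2=df$ for a meromorphic function $f$. The poles of $f$ and $\sigma_2$ have the same order, which is at least one.

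Write the solution on the sphere as $(\omega,s(\zeta)\sqrt{d\zeta},t(\zeta)\sqrt{d\zeta})$, where $s,t=O(1/|\zeta|)$ at infinity. Then $\sigma_1\,s\circ f$ and $\sigma_2\,t\circ f$ are bounded near $p$, so they lie in $H_{\omega\circ f}$. Since $\sigma_1\sigma_2=df$, both sides of \eqref{ELloc} get multiplied by $|f'|^2$. So $(\omega\circ f,\sigma_1\,s\circ f,\sigma_2\,t\circ f)$ is a nontrivial solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
The restricted holonomy group of $N$ is a nontrivial connected Lie group of rotations. It thus contains an element with the eigenvalue $-1$. By \eqref{split} there is a map $u\in W^{1,2}(M,N)$ with $H_u\ne0$.

Apply Lemma \ref{cc} to a sequence which minimizes the energy among all such maps. If the resulting map is defined on $M$, it is a minimizer, and Lemma \ref{mult}(b) finishes the proof. Otherwise there are maps from $S^2$ with nonzero kernel. By Lemma \ref{cc} with $\Sigma=S^2$, one of them has least energy. Now apply Lemmas \ref{mult}(b) and \ref{pull}.
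\end{proof}

\section{Appendix}

We prove Lemma \ref{mult}. Steps 3 and 4 follow the way in which the Goh condition is derived for abnormal geodesics in \cite{AS}.

\begin{proof}[Proof of Lemma \ref{mult}]
{\bf Step 1:} The space of multipliers.

In case (a) put $\cJ=\Lambda^2H_u$. In case (b), $H_u$ is the sum of its parts of types $(1,0)$ and $(0,1)$. Choose $s_0\ne0$ in one part, let $H''$ be the other part, and put $\cJ=s_0\wedge H''$. In both cases every element of $\cJ$ has the form $s\wedge t$ with $s\ne0$. We claim that there is a coordinate disc $D$ such that
\begin{equation}\label{goh}
R(s,t)\not\equiv0\ \text{ on }D\qquad\text{for all }0\ne s\wedge t\in\cJ.
\end{equation}

In case (a) this is assumed. In case (b), $(R(s,t)\bar t,\bar s)$ is a nonzero multiple of a bisectional curvature wherever $s$ and $t$ are nonzero. So it suffices to show that a nonzero solution of $\db s+as=0$, with $a\in L^2$, vanishes only on a null set.

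On a small disc, let $T$ be the Cauchy transform. The equations $h_1=\mathrm{Id}+T(h_1a)$ and $h_2=\mathrm{Id}-T(ah_2)$ can be solved in $L^8$ by contraction. The product $h_1h_2$ is holomorphic and close to $\mathrm{Id}$ in the mean, so $h_1$ is invertible almost everywhere. Also $h_1s$ is holomorphic. So on each small disc $s$ vanishes either identically or only on a null set, and the claim follows by connectedness.

{\bf Step 2:} Reduction to finitely many constraints.

Let $a$ be a small $(0,1)$-form of class $L^2$ with values in the skew endomorphisms of $\cT_u$, preserving types in case (b). We construct a smooth map $a\mapsto f(a)\in\cJ^*$ with
\begin{equation}\label{df}
f(0)=0,\qquad df(a)(s\wedge t)=\int_M(t,as),
\end{equation}
where $df$ is the differential at $0$. It will have the property that, if $f(a)=0$, then $\db_u+a$ has a kernel of dimension at least $d$ in case (a) and at least one in case (b).

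In case (a) let $\mathcal C$ be a complement of the range of $\db_u$, and let $H'\subset W^{1,4/3}$ be its annihilator. Then $H'$ is a complement of $H_u$. For $s\in H_u$ there is a unique $s(a)\in s+H'$ with $(\db_u+a)s(a)\in\mathcal C$, and it depends smoothly on $a$. Put
\[
f(a)(s\wedge t)=\int_M\big(t(a),(\db_u+a)s(a)\big)=\int_M\big(t,(\db_u+a)s(a)\big).
\]
The first expression is skew in $s,t$. The second gives \eqref{df}, and it shows that $f(a)=0$ implies $(\db_u+a)s(a)=0$ for all $s$. In case (b), make the same construction on the summand of $\cT_u$ containing $s_0$, whose cokernel is dual to $H''$, and use the second expression with $s=s_0$.

Put $G(X)=f(A(X)^{0,1})$, and write $dG$ and $dE$ for the differentials of $G(X)$ and $E(u_X)$ at $X=0$. By hypothesis, $0$ minimizes $E(u_X)$ on $\{G=0\}$. Suppose that $dE$ vanishes on $\ker dG$. Then $dE+\Rea\,dG(\cdot)(s\wedge t)=0$ for some $s\wedge t\in\cJ$, which is \eqref{EL} by \eqref{AX} and \eqref{df}. Weak Dirac-harmonic maps of class $W^{1,2}\times W^{1,4/3}$ on surfaces are smooth \cite{WX}, so the lemma follows.

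It remains to exclude that some $X_0\in\ker dG$ has $dE(X_0)<0$. Assume that it does. Then there is a finite dimensional space $\mathcal Y\subset\ker dE$ which $dG$ maps isomorphically onto $\mathcal V=dG(\cX)$. Let $G_2$ and $E_2$ be the quadratic Taylor terms of $G$ and $E(u_X)$. Let $Q$ be the composition of $G_2$ with the projection onto the real vector space $\cJ^*/\mathcal V$.

{\bf Step 3:} A regular zero of $Q$.

Let $v,w\in\cX$ be supported in $D$, and let $x$ be one of the two real coordinates of $D$. The vectors
\begin{equation}\label{vectors}
\tfrac12\,df\big(R(v,w)\,\db x\big)
\end{equation}
span $\cJ^*$ over $\R$. Indeed, if the real part of their pairing with $s\wedge t$ always vanishes, then $(t,R(v,w)s)=0$ on $D$ for all $v,w$, so $s\wedge t=0$ by \eqref{goh}. Choose $(v_j,w_j,x_j)$, $1\le j\le2m$, such that the classes $y_j$ of these vectors form a basis of $\cJ^*/\mathcal V$ together with its negative. Put
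\[
X_k^j=(jk)^{-1/2}\big(v_j\cos(jkx_j+\varphi_{jk})+w_j\sin(jkx_j+\varphi_{jk})\big).
\]
A shift of $\varphi_{jk}$ by $\pi$ changes the sign of $X_k^j$, so we can choose the phases such that $dE(X_k^j)=0$.

As $k\to\infty$, we have $X_k^j\to0$ uniformly, and
\[
R(X_k^j,\nabla X_k^j)\to R(v_j,w_j)\,dx_j,\qquad R(X_k^i,\nabla X_k^j)\rightharpoonup0\quad(i\ne j)
\]
in $L^2$. The second limit holds by the Riemann--Lebesgue lemma, because the frequencies differ. The other terms of first and second order in \eqref{AX} tend to zero in $L^2$.

The Riemann--Lebesgue lemma also gives $dG(X_k^j)=o(k^{-1/2})$. Subtracting elements of $\mathcal Y$ of this size, we achieve $X_k^j\in\ker dG\cap\ker dE$ without changing the limits above. For $\xi\in\R^{2m}$ put $\Xi_k\xi=\sum_j\xi_jX_k^j$. Then
\[
Q(\Xi_k\xi)\to\sum_j\xi_j^2y_j.
\]
The limit vanishes at $(1,\dots,1)$ and has surjective differential there. So for a large $k$, which we now fix, $Q\circ\Xi_k$ has a regular zero $\xi^0$. If $\mathcal V=\cJ^*$, we take $m=0$.

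{\bf Step 4:} Lowering the energy.

The map $(\xi,Y)\mapsto G_2(\Xi_k\xi)+dG(Y)$ from $\R^{2m}\times\mathcal Y$ to $\cJ^*$ has a regular zero $(\xi^0,Y^0)$. Choose $\lambda>0$ with $E_2(\Xi_k\xi^0)+\lambda\,dE(X_0)<0$, and put
\[
X(\epsilon,\xi,Y)=\epsilon\,\Xi_k\xi+\epsilon^2(Y+\lambda X_0).
\]
The function $\epsilon^{-2}G(X(\epsilon,\xi,Y))$ extends smoothly to $\epsilon=0$, where it equals $G_2(\Xi_k\xi)+dG(Y)$. By the implicit function theorem it has zeros $(\xi_\epsilon,Y_\epsilon)$ converging to $(\xi^0,Y^0)$ as $\epsilon\to0$. The fields $X_\epsilon=X(\epsilon,\xi_\epsilon,Y_\epsilon)$ satisfy $G(X_\epsilon)=0$ and
\[
\epsilon^{-2}\big(E(u_{X_\epsilon})-E(u)\big)\to E_2(\Xi_k\xi^0)+\lambda\,dE(X_0)<0.
\]
This contradicts the minimality of $u$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} A. A. Agrachev and A. V. Sarychev, \emph{Abnormal sub-Riemannian geodesics: Morse index and rigidity}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{13} (1996), 635--690.

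\bibitem{Am} B. Ammann, \emph{Are all Dirac-harmonic maps uncoupled?}, arXiv:2209.03074.

\bibitem{AG} B. Ammann and N. Ginoux, \emph{Dirac-harmonic maps from index theory}, Calc. Var. Partial Differential Equations \textbf{47} (2013), 739--762.

\bibitem{At57} M. F. Atiyah, \emph{Vector bundles over an elliptic curve}, Proc. London Math. Soc. (3) \textbf{7} (1957), 414--452.

\bibitem{At71} M. F. Atiyah, \emph{Riemann surfaces and spin structures}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{4} (1971), 47--62.

\bibitem{Be} B. M. B\'ek\'esi, \emph{A note on coupled Dirac-harmonic maps}, arXiv:2610.10330.

\bibitem{Br} M. Brin, \emph{Ergodic theory of frame flows}, Ergodic Theory and Dynamical Systems II, Progr. Math. 21, Birkh\"auser, 1982, 163--183.

\bibitem{BG} M. Brin and M. Gromov, \emph{On the ergodicity of frame flows}, Invent. Math. \textbf{60} (1980), 1--7.

\bibitem{CLMS} M. Ceki\'c, T. Lefeuvre, A. Moroianu and U. Semmelmann, \emph{On the ergodicity of the frame flow on even-dimensional manifolds}, Invent. Math. \textbf{238} (2024).

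\bibitem{CJLW} Q. Chen, J. Jost, J. Li and G. Wang, \emph{Dirac-harmonic maps}, Math. Z. \textbf{254} (2006), 409--432.

\bibitem{Cr} R. Crittenden, \emph{Minimum and conjugate points in symmetric spaces}, Canad. J. Math. \textbf{14} (1962), 320--328.

\bibitem{EW} J. Eells and J. C. Wood, \emph{Restrictions on harmonic maps of surfaces}, Topology \textbf{15} (1976), 263--266.

\bibitem{Fe} H. Federer, \emph{Geometric Measure Theory}, Springer, 1969.

\bibitem{FH} T. Fisher and B. Hasselblatt, \emph{Hyperbolic Flows}, European Mathematical Society, 2019.

\bibitem{He} L. I. Hedberg, \emph{On certain convolution inequalities}, Proc. Amer. Math. Soc. \textbf{36} (1972), 505--510.

\bibitem{JSZ} J. Jost, L. Sun and J. Zhu, \emph{Dirac-harmonic maps with trivial index}, arXiv:2209.04106.

\bibitem{JZ} J. Jost and J. Zhu, \emph{Short-time existence of the $\alpha$-Dirac-harmonic map flow and applications}, arXiv:1912.11268.

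\bibitem{JZ2} J. Jost and J. Zhu, \emph{Coupled Dirac-harmonic maps from closed spin tori}, arXiv:2610.09754.

\bibitem{JZ3} J. Jost and J. Zhu, \emph{A complete existence criterion for coupled Dirac-harmonic maps from tori to surfaces}, arXiv:2611.38279.

\bibitem{Le} H. V. L\^e, \emph{Curvature estimate for the volume growth of globally minimal submanifolds}, Math. Ann. \textbf{296} (1993), 103--118.

\bibitem{Mu} D. Mumford, \emph{Tata Lectures on Theta II}, Birkh\"auser, 1984.

\bibitem{Ru} M. Rupflin, \emph{{\L}ojasiewicz inequalities for almost harmonic maps near simple bubble trees}, arXiv preprint, 2021.

\bibitem{SU} J. Sacks and K. Uhlenbeck, \emph{The existence of minimal immersions of $2$-spheres}, Ann. of Math. \textbf{113} (1981), 1--24.

\bibitem{ScU} R. Schoen and K. Uhlenbeck, \emph{Boundary regularity and the Dirichlet problem for harmonic maps}, J. Differential Geom. \textbf{18} (1983), 253--268.

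\bibitem{SY} R. Schoen and S.-T. Yau, \emph{Existence of incompressible minimal surfaces and the topology of three dimensional manifolds with non-negative scalar curvature}, Ann. of Math. \textbf{110} (1979), 127--142.

\bibitem{WX} C. Wang and D. Xu, \emph{Regularity of Dirac-harmonic maps}, Int. Math. Res. Not. (2009), 3759--3792.

\bibitem{Wi} J. Wittmann, \emph{Minimal kernels of Dirac operators along maps}, Math. Nachr. \textbf{292} (2019), arXiv:1802.03263.

\end{thebibliography}

\end{document}
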